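# Lyndon pairs with the least number of obstructions and Artin–Schelter regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be an antichain of Lyndon words with $d$ Lyndon atoms, and let $\mathfrak C(X,W)$ be the class of graded algebras with obstruction set $W$. Always $|W|\ge d-1$. Gateva-Ivanova proved that the class contains an Artin–Schelter regular algebra if $|W|=d-1$ and the set of atoms is connected. We settle the case $|W|=d-1$ without connectedness, for every $d$ and over every field. Of the $2^{d-3}$ such classes, only the filiform classes and the two Fibonacci classes of dimension five contain regular algebras. No multigrading is assumed. In particular, the Fibonacci–Lyndon algebras $F_d$, $d\ge6$, share their obstructions with no regular algebra. We also decide the existence question for all two-generated Lyndon classes with $d\le6$.

## 1. Introduction

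Fix a field $K$ of any characteristic and a finite ordered alphabet $X$ with at least two letters. Grade $K\langle X\rangle$ by length, and let $<$ be the lexicographic order on words. The *leading word* of a nonzero homogeneous element is the lexicographically smallest word occurring in it. This is its highest monomial for the degree-lexicographic order used in [GI].

Let $A=K\langle X\rangle/I$, where $I$ is a graded ideal generated in degrees $\ge2$. A word is *normal* if it is not the leading word of an element of $I$. The normal words form a basis of $A$, and the minimal non-normal words are the *obstructions*. The algebras with obstruction set $W$ form the class $\mathfrak C(X,W)$.

Suppose that $W$ consists of Lyndon words. The normal Lyndon words are called *atoms*. If $N$ is the set of atoms, $(N,W)$ is a *Lyndon pair*. By [GF, Theorems A, B] and [GI, Theorem II], the normal words are the nonincreasing products of atoms, and $A\in\mathfrak C(X,W)$ has polynomial growth exactly when $d=|N|$ is finite. In that case
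$$\operatorname{gl\,dim}A=\operatorname{GKdim}A=d,\qquad d-1\le|W|\le d(d-1)/2 .$$
Such an algebra is *Artin–Schelter regular*, or simply *regular*, if $\operatorname{Ext}^i_A(K,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. This condition is left-right symmetric.

The central question of [GI] is which classes contain a regular algebra. Theorems II(3) and III of that paper give a positive answer when $|W|=d(d-1)/2$. They also give one when $|W|=d-1$ and $N$ is *connected*, meaning that the lengths of the atoms form an interval. Theorem IV there, and the sequel [GIR], classify the regular algebras arising from standard monomial Lie algebras in dimensions $6$, $7$ and $8$.

Enveloping algebras of Lie algebras always have connected $N$, and less is known about the other classes. Fløystad and Vatne [FV] found a regular algebra with the disconnected set of atoms
$$N(F_5)=\{x,\ xy,\ xyxy^2,\ xy^2,\ y\}.$$
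Gateva-Ivanova and Fløystad [GF, Proposition 8.1] proved that the class of the next Fibonacci–Lyndon algebra $F_6$ has no *bigraded* regular member. They left the singly graded case open.

For $X=\{x<y\}$, the *mirror image* of a word is obtained by reversing it and exchanging $x$ with $y$. This operation does not preserve leading words in general, so mirror classes need separate proofs.

Our main result completes the answer at the lower bound for $|W|$.

**Theorem I.** *Let $(N,W)$ be a Lyndon pair with $|N|=d$ and $|W|=d-1$. Then $X=\{x<y\}$, and for $d\ge3$ there are exactly $2^{d-3}$ such pairs. The following are equivalent.*

1. *$\mathfrak C(X,W)$ contains a regular algebra.*
2. *$\mathfrak C(X,W)$ contains a bigraded regular algebra.*
3. *$N$ or its mirror image is either the filiform set $\{x,xy,\dots,xy^{d-2},y\}$ or $N(F_5)$.*

The second result extends [GI, Theorem IV, part I] from enveloping algebras to all graded algebras.

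**Theorem II.** *Let $(N,W)$ be a Lyndon pair in $X=\{x<y\}$ with $|N|\le6$. Then $\mathfrak C(X,W)$ contains a regular algebra if and only if every atom has length at most $5$.*

The negative parts of both theorems come from a statement that places no restriction on $|W|$.

**Hypothesis 1.1.** Let $X=\{x<y\}$ and $k\ge2$. Define $a$, $b$, $W_0$ in one of two ways:
$$\begin{array}{llll}
\text{Type I:}&a=xy^{k-1},&b=xy^k,&W_0=\{xy^ixy^{i+1}\mid0\le i\le k-2\}\cup\{xy^{k+1}\};\\[2pt]
\text{Type II:}&a=x^ky,&b=x^{k-1}y,&W_0=\{x^{i+1}yx^iy\mid0\le i\le k-2\}\cup\{x^{k+1}y\}.
\end{array}$$
Assume that $(N,W)$ is a Lyndon pair such that $W$ contains $W_0$ and at least one of the words $aab$, $abb$.

**Theorem III.** *Under Hypothesis 1.1, $\mathfrak C(X,W)$ contains a regular algebra if and only if $k=2$ and both $aab$ and $abb$ lie in $W$, that is, $N$ is $N(F_5)$ or its mirror image.*

Let $f_1=f_2=1,\ f_3=2,\dots$ be the Fibonacci numbers. Zhou and Lu [ZL, Section 2] showed that a regular algebra with Lyndon obstructions has Gorenstein parameter $\sum_{l\in N}|l|$. For two generators they bounded it by $f_{d+2}-1$, and left open whether their bound is optimal.

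**Corollary 1.2.** *For $d\ge6$ the class of $F_d$ contains no regular algebra. For two generators, the bound $f_{d+2}-1$ is attained if and only if $d\le5$. For $d=6$ the optimal bound is $16$.*

Section 2 contains the combinatorics. Section 3 extracts a second system of generators from the Gorenstein condition. Sections 4 and 5 use it to prove the negative part of Theorem III. Section 6 supplies the regular algebras and completes the proofs.

## 2. Lyndon words and Lyndon pairs

### 2.1. Right ideals defined by Lyndon words

We use the following facts from [Lo, Section 5.1]. A word is Lyndon if and only if it is smaller than all its proper suffixes. If $p<q$ are Lyndon, then $pq$ is Lyndon and $p<pq<q$. Every word is uniquely a nonincreasing product of Lyndon words, and the first factor is its longest Lyndon prefix.

**Lemma 2.1.** *Let $B$ be a graded quotient of $K\langle X\rangle$ and $l$ a Lyndon word. Let $R(l)\subseteq B$ be the span of the normal words having a Lyndon prefix greater than $l$. Then $R(l)$ is a right ideal. It contains the image of every homogeneous element whose leading word has such a prefix.*

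*Proof.* We claim that a word $v$ has a Lyndon prefix $p>l$ exactly when $v$ exceeds the prefix of $l^\infty$ of length $|v|$. If $p>l$, then $l^mp$ is Lyndon, hence smaller than $p$, for all $m\ge1$. This gives one implication. Otherwise all Lyndon factors $p$ of $v$ satisfy $p\le l$. Then $pl^\infty\le l^\infty$ for each of them, so $vl^\infty\le l^\infty$.

The property is therefore preserved by appending letters and by passing to a larger word of the same length. Reduction to normal form only replaces words by larger ones. ∎

### 2.2. Two substitutions

On $\{x<y\}$ consider the substitutions
$$\varphi:(x,y)\mapsto(xy,y),\qquad\psi:(x,y)\mapsto(x,xy),$$
familiar from the theory of Christoffel words [BLRS]. Both preserve the strict order. A suffix of an image is either the image of a suffix or begins with $y$. Hence a word is Lyndon if and only if its image is.

The Lyndon words other than $x$ which avoid $xxy$ are the $\varphi$-images of Lyndon words. Those other than $y$ which avoid $xyy$ are the $\psi$-images. A Lyndon subword of length $\ge2$ of an image begins with $x$ and ends with $y$, so it is the image of a subword. Consequently the Lyndon pairs with $xxy\in W$, respectively $xyy\in W$, are exactly
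$$(\{x\}\cup\varphi N_1,\ \{xxy\}\cup\varphi W_1),\qquad(\{y\}\cup\psi N_1,\ \{xyy\}\cup\psi W_1),\tag{2.1}$$
where $(N_1,W_1)$ is any Lyndon pair in two letters, with $W_1=\emptyset$ allowed.

### 2.3. Pairs with $|W|=|N|-1$

**Proposition 2.2.** *Let $|N|=d$ and $|W|=d-1$. Then $|X|=2$, and for $d\ge3$ there are $2^{d-3}$ such pairs. Unless $N$ or its mirror image is filiform, the pair satisfies Hypothesis 1.1.*

*Proof.* The first two paragraphs follow the part of the proof of [GI, Theorem 4.2] that does not use connectedness.

Write $N=\{l_1<\dots<l_d\}$. The $d-1$ distinct words $l_il_{i+1}$ lie in $W$ by [GI, Proposition 3.10], so they exhaust $W$. If $p<q<s$ are atoms, then $ps\notin W$. Indeed, $ps=l_il_{i+1}$ would give $l_i\le p<s\le l_{i+1}$ or place one of $p,s$ strictly between $l_i$ and $l_{i+1}$. So $ps$ is an atom as soon as its proper Lyndon subwords are.

If there were three letters $x<y<z$, this would make every $xz^j$ an atom. Thus $X=\{x<y\}$. If both $xxy$ and $xyy$ were atoms, then so would be $xxyy$. Since $x(xy)^j<xxyy<xy$, every $x(xy)^j$ would then be an atom, which is again impossible.

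Hence for $d\ge3$ the pair has one of the forms (2.1), with $|W_1|=|N_1|-1$. The two forms coincide only for $d=3$. So the pairs correspond bijectively to the words of length $d-3$ in $\varphi,\psi$, applied to the pair with atoms $\{x,xy,y\}$.

The constant words give the filiform sets. Any other word begins with $\sigma=\varphi^{k-1}\psi$ or $\sigma=\psi^{k-1}\varphi$ for some $k\ge2$. Then $\sigma x=a$, $\sigma y=b$ and $W=W_0\cup\sigma W'$, of Type I or II respectively, where $W'$ contains $xxy$ or $xyy$. ∎

## 3. A consequence of the Gorenstein condition

**Lemma 3.1.** *Let $A\in\mathfrak C(X,W)$ be regular, with atoms $l_1<\dots<l_d$. There are elements $l_j^*\in A$ of degree $|l_j|$, with $l_d^*=l_d$, such that the left ideals $L_j=\sum_{i>j}Al_i^*$ satisfy*
$$L_0=A_{>0},\qquad L_j\,l_j^*\subseteq L_j\quad(1\le j\le d).$$

*Proof.* The argument imitates the duality for a Koszul complex. Put $M_0=K$ and $M_j=A/R(l_j)$. The right module $M_j$ has basis $l_j^{m_j}\cdots l_1^{m_1}$, and $M_d=A$.

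If $p>l_j$ is Lyndon, then $l_jp$ is Lyndon and exceeds $l_j$. Hence $l_jR(l_j)\subseteq R(l_j)$. Left multiplication by $l_j$ therefore gives an exact sequence
$$0\to M_j(-|l_j|)\to M_j\to M_{j-1}\to0 .$$
By descending induction, $\operatorname{pd}M_j\le d-j$. So the left modules $E_j=\operatorname{Ext}_A^{d-j}(M_j,A)$ fit into exact sequences
$$E_j\xrightarrow{\ t_j\ }E_j\to E_{j-1}\to0,$$
where $t_j$ is $A$-linear and raises degrees by $|l_j|$.

Let $e_j\in E_j$ be the image of $1\in E_d=A$. It generates $E_j$, so $t_j(e_j)=l_j^*e_j$ for some $l_j^*$ of degree $|l_j|$, and $l_d^*=l_d$. The annihilators $L_j$ of the $e_j$ satisfy
$$L_d=0,\qquad L_jl_j^*\subseteq L_j,\qquad L_{j-1}=L_j+Al_j^*.$$
Finally $L_0=A_{>0}$, because $E_0$ is one-dimensional. ∎

For an atom $p=l_j$ we also write $L_p$ for $L_j$.

## 4. The algebra defined by the short relations

In Sections 4 and 5 we assume Hypothesis 1.1, and $A\in\mathfrak C(X,W)$ is regular.

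### 4.1. Two bases

Put $S=\{xy^i\mid0\le i\le k-2\}\cup\{y\}$ in Type I, and $S=\{x^iy\mid0\le i\le k-2\}\cup\{x\}$ in Type II. By iterating (2.1), the Lyndon words avoiding $W_0$ are the elements of $S$ and the Lyndon words in the letters $a<b$. Every element of $S$ is smaller than $a$ or greater than $b$.

Each word of $W\setminus W_0$ is a Lyndon word in $a,b$ with at least three letters. Since $\{|a|,|b|\}=\{k,k+1\}$, its length is at least $3k+1$.

Let $C$ be the algebra defined by those elements of the reduced Gröbner basis of $A$ whose leading words lie in $W_0$. Let $J=\ker(C\to A)$. Then $C$ and $A$ agree in degrees $\le3k$. Every overlap of two words of $W_0$ has length at most $\max(3k-3,2k+1)\le3k$. By the Diamond Lemma [Be], the obstruction set of $C$ is therefore $W_0$.

Thus $C$ has a basis of words
$$u\,w\,v,\tag{4.1}$$
where $w$ is any word in $a,b$, and $u$ and $v$ are nonincreasing products of elements of $S$ greater than $b$ and smaller than $a$, respectively. We call these *basis words*, and keep "normal" for $W$-normal. The leading words of $J$ are the basis words in which $w$ contains a word of $W$.

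Let $P=S\cup\{a,b\}$, and view the elements $p^*$, $p\in P$, as elements of $C$. Order the symbols $p^*$ as the atoms $p$ are ordered. Compare formal *monomials* in these symbols, of equal degree, lexicographically **from the right**. Call a monomial *reduced* if it has no factor $q^*p^*$ with $p<q$, except possibly $b^*a^*$.

**Lemma 4.1.** *The reduced monomials form a basis of $C$, and every other monomial is a combination of larger reduced ones. Moreover $h\ell\ne0$ for all nonzero homogeneous $h\in C$ and all nonzero $\ell\in C_1$.*

*Proof.* Since $L_0=A_{>0}$, the elements $x^*,y^*$ span $C_1$. So the monomials span $C$.

Let $p<q$ be in $P$, with $(p,q)\ne(a,b)$. Then $q^*p^*\in L_p$ has degree at most $2k$, whereas atoms outside $P$ have length at least $2k+1$. Hence
$$q^*p^*\in\sum_{s\in P,\ s>p}Cs^* .\tag{4.2}$$
This rewrites a non-reduced monomial in terms of larger monomials, so the reduced ones span $C$. They correspond, preserving degrees, to the words (4.1) with their factors from $P$ read backwards. So they form a basis.

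Right multiplication by $y=y^*$ maps this basis injectively into itself, whence $hy\ne0$. If $h$ has leading word $v$, then $h(x+cy)$ has leading word $vx$ for every $c\in K$. ∎

### 4.2. An isolated relation

**Proposition 4.2.** *Suppose that exactly one of $aab$, $abb$ lies in $W$. Then $k=2$, and $W$ contains $abb,aaab$ in Type I and $aab,abbb$ in Type II.*

*Proof.* Let $w$ be the one lying in $W$, and put $n=|w|\le3k+2$. The other words of $W\setminus W_0$ have length at least $4k+1>n$. Thus $J_n=Kr$, where $r$ has leading word $w$.

Suppose that $W$ has no word of length $n+1$. The leading words of $J_{n+1}$ are then $wx$ and $yw$, so $J_{n+1}=rC_1$ by Lemma 4.1. Hence $C_1r\subseteq rC_1$, and so $Cr\subseteq rC$. Now $aw$ is Lyndon and $aw<w$, which gives $ar\in rC\subseteq R(aw)$. This is impossible, since $ar$ has leading word $aw$.

So $W$ has a word of length $n+1$, and $4k+1\le n+1\le3k+3$. This forces $k=2$ and $n=8$, and determines both words. ∎

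### 4.3. Two consecutive relations

**Proposition 4.3.** *If both $aab$ and $abb$ lie in $W$, then $k=2$.*

*Proof.* Here $N=P\cup\{z\}$ with $z=ab$, and $W=W_0\cup\{aab,abb\}$. Suppose $k\ge3$, and put $n=3k+1$. Let $r\in J$ have leading word $aab$. Consider the left $C$-module $T=J/JC_{>0}$.

*Step 1: $ar\ne0$ in $T$.* A leading word of $J$ shorter than $aaab$ begins with $aab$, $ab$, $b$, or an element of $S$ greater than $b$. By Lemma 2.1, the elements of $JC_{>0}$ of degree $|aaab|$ therefore lie in $R(aaab)$. The element $ar$ does not, since its leading word is $aaab$.

*Step 2: a second basis of $J$.* We have $b^*a^*\in L_a=Az^*+L_z$. In degree $2k+1$, the ideal $L_z$ is spanned by reduced monomials whose last letter is at least $b^*$. So $b^*a^*\notin L_z$, and we may take $z^*=b^*a^*$.

The inclusions $z^*a^*\in L_a$ and $b^*z^*\in L_z$ now give elements $f,g\in J$ whose smallest reduced monomials are $b^*a^*a^*$ and $b^*b^*a^*$, respectively. The reduced monomials avoiding these two factors are counted by the Hilbert series of $A$. For each of the other reduced monomials, choose an element $mfm'$ or $mgm'$ having it as smallest monomial. These elements form a triangular basis of $J$.

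In degrees $\le n+2$, the monomials $m,m'$ have degree at most $2<k$. So they involve neither $a^*$ nor $b^*$, and all letters of $m$ are smaller than $a^*$. Only basis elements with $m'=1$ can survive in $T$.

Let $v$ be a monomial whose last letter exceeds $b^*$. Among monomials of equal degree, $vb^*b^*a^*$ exceeds all such $mb^*b^*a^*$ and $mb^*a^*a^*$, while $vb^*a^*a^*$ exceeds all such $mb^*a^*a^*$. Thus, in degrees $\le n+2$,
$$vg=0\quad\text{and}\quad vf\in Cg\qquad\text{in }T.\tag{4.3}$$

*Step 3: $ar=0$ in $T$.* In Type I, $\deg f=n$ and $\deg g=n+1$, and $r$ is a multiple of $f$. By (4.3), $yf\in Kg$ and $yg=0$ in $T$. So $y^2r=0$. Since $a=xy^{k-1}$ ends in $y^2$, we get $ar=0$.

In Type II, $\deg g=n$ and $\deg f=\deg r=n+1$. Since $a$ ends in $y$, it suffices to show that $yT_{n+1}=0$. We have $\dim J_{n+1}=3$ and $\dim gC_1=2$. So $T_{n+1}=C_1g+Kf$ is one-dimensional.

Both $y$ and $xy$ exceed $b$, because $k\ge3$. Therefore (4.2) and (4.3) give $yC_1g=0$ in $T$. If $C_1g\ne0$ in $T$, we are done. Otherwise $C_{>0}\,g=0$ in $T$, and then $yf=0$ by (4.3).

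Steps 1 and 3 contradict each other. ∎

## 5. The remaining case $k=2$

**Proposition 5.1.** *Neither of the two possibilities in Proposition 4.2 occurs.*

We shall factor out ideals of the form $y^mC$ and then of the form $Cx^m$. In both $C$ and $A$ this deletes from the basis the words beginning with $y^m$, respectively ending in $x^m$. A *relation* will mean an element of $J$ or of its image in such a quotient. We repeatedly use the fact that **the leading word of a nonzero relation is not normal**.

### 5.1. Proof for Type I

Here $a=xy$ and $b=xy^2$. The words $abb,aaab$ lie in $W$, while $ab,aab$ are atoms.

*Step 1: the algebra $C$.* Write its defining relations in normal form as
$$x^2y=xy\ell+yQ,\qquad xy^3=yp,\qquad\ell=\ell_1x+\ell_2y.$$
The overlap $x^2y^3$ gives $xy(p-\ell y^2)=yQy^2$. If $v\ne y^2x,y^3$ is a basis word of length three, then $xyv$ is a basis word. Hence
$$p=\ell_1xy^2+y^2(p_1x+p_2y).$$
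Right multiplication by $y$ is injective by Lemma 4.1, so $p_1\ne0$.

After cancelling $y$ on the left, the overlap reads $p\,(p_1x+(p_2-\ell_2)y)=Qy^2$. The coefficient of $xy^2x$ gives $\ell_1=0$. The substitution $x\mapsto x+\ell_2y$ changes no leading word and makes $\ell=0$.

Now $y^3C$ is an ideal. In $\bar C=C/y^3C$ we have $x^2y=qyx^2+\nu yxy+\nu'y^2x$ for scalars $q,\nu,\nu'$. The equation $x^2y^3=0$ gives $\nu'=-q\nu$. Lemma 4.1 then forces $q\ne0$. Thus $ay=b$ and $by=bxa=bxb=0$ in $\bar C$, and
$$\begin{aligned}
x^2y&=qyx^2+\nu ya-q\nu y^2x,& x^2y^2&=q^2y^2x^2+\nu yb,\\
x^2a&=qax^2+\nu aa-q\nu bx,& x^2b&=q^2bx^2+\nu ab.
\end{aligned}\tag{5.1}$$

*Step 2: the relation of degree eight.* Let $r\in J_8$ be monic with leading word $abb$. The leading words of $J_9$ are $aaab$, $abbx$, $yabb$, and all words of $ry$ exceed the first two. So $ry=\lambda yr$, where $\lambda\ne0$ by Lemma 4.1.

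In $\bar C$ write $r=r_0+yr_1+y^2r_2$, where all words of the $r_i$ begin with $x$. Then $r_0y\equiv0$ modulo $y\bar C$. Right multiplication by $y$ kills the words ending in $bx^{2j}$. For a word $w$ in $a,b$, it sends $wx^{2j+1}$ and $wax^{2j}$ to elements with leading words $wax^{2j}$ and $wbx^{2j}$, and these leading words are all distinct. It follows that $r_0y=0$, and then that $r_1y\equiv\lambda r_0$. Hence
$$r_0=abb+\alpha bab+\gamma bbx^2,\qquad r_1=\beta aab+\gamma'abx^2+\lambda aba+(\text{words beginning with }b).$$
The relation $xr\equiv ar_1+br_2$ starts with $\beta aaab+\gamma'aabx^2+\lambda aaba$. The last two words are normal, so $\beta\ne0$.

*Step 3: $\nu=0$.* Comparing leading words shows that $J_{10}$ is spanned by $ar$, $ra$, $y^2r$, $yxr$ and $J_9x$. Let $[v]$ denote the coefficient of a basis word $v$. The functional
$$\Lambda=\lambda[yaaab]-\beta[yaaba]+\beta^2[abba]$$
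vanishes on all these elements, hence on $x^2r$.

Modulo $y^2\bar C$ we have $x^2r\equiv x^2r_0+y(qx^2r_1+\nu ar_1+\nu br_2)$. By (5.1), the three coefficients of $x^2r$ occurring in $\Lambda$ are
$$\beta\nu(1+q+q^2+q^3),\qquad\lambda\nu(1+q+q^2),\qquad0.$$
So $0=\Lambda(x^2r)=\beta\lambda q^3\nu$, and $\nu=0$.

*Step 4: the contradiction.* We may now factor out $\bar Cx^2$ and work in $K\langle x,y\rangle/(x^2,y^3)$. There $ry=\lambda yr$ gives
$$r=abb+\alpha bab+y(\beta aab+\lambda aba+\alpha\lambda baa)+y^2(\beta\lambda aaa+\lambda^2abx+\alpha\lambda^2bax+\delta bb).$$
Put $\kappa=\lambda-\alpha\beta$ and $\theta=\alpha\lambda-\beta^2$. With dots standing for words beginning with $bb$ or $y$, we obtain the relations
$$\begin{aligned}
ar&=aabb+\alpha abab+\beta baab+\lambda baba+\alpha\lambda bbaa,\\
xr&=\beta aaab+\lambda aaba+\alpha\lambda abaa+\beta\lambda baaa+\lambda^2babx+\cdots,\\
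s&:=xrb-\beta aar-\lambda bxr+\alpha\beta\lambda raa\\
&\phantom{:}=\kappa\,aabab+\theta\,abaab-\beta\lambda\,ababa-\lambda^2baaba-\alpha\lambda\kappa\,babaa+\cdots.
\end{aligned}$$
The words $abaab$ and $ababa$ are normal and $\beta\lambda\ne0$, so $\kappa\ne0$. Modulo words beginning with $abb$, $b$ or $y$,
$$\kappa\,xr\,ab-\beta\,as-\frac{\beta^2\lambda}{\kappa}sa-\frac{\alpha\lambda\kappa}{\beta}ab\,xr\equiv c_1\,aabaab+c_2\,abaaba+c_3\,ababaa,$$
where
$$c_1=\kappa\lambda-\beta\theta,\qquad c_2=\frac{\beta\lambda}{\kappa}c_1-\frac{\alpha\lambda^2\kappa}{\beta},\qquad c_3=\frac{\beta^3\lambda^2}{\kappa}+\alpha\beta\lambda\kappa-\frac{\alpha^2\lambda^2\kappa}{\beta}.\tag{5.2}$$
All three words are normal, so $c_1=c_2=c_3=0$. The first two equations give $\alpha=0$. The third then gives $\beta\lambda=0$, a contradiction. ∎

### 5.2. Proof for Type II

Here $a=x^2y$ and $b=xy$. The words $aab,abbb$ lie in $W$, while $ab,abb$ are atoms.

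*Step 1: the algebra $C$.* Write
$$xy^2=y(q_1x^2+q_2xy+q_3yx+q_4y^2),\qquad x^3y=m_0ax+m_1bx^2+m_2bb+yp.$$
Reduce $x^3y^2$ in both ways modulo $yC$. The coefficient of $ax^2$ gives $q_1=0$, and what remains is
$$q_2ab+q_2q_3bbx=m_0ab+m_1ba.$$
By Lemma 4.1, $q_3\ne0$. So $q_2=m_0=m_1=0$ and $y^2C=Cy^2$. The substitution $x\mapsto x+m_2y$ makes $m_2=0$.

In $\bar C=C/y^2C$ we have $x^3y=qyx^3+\nu ya+\nu'ybx$. Right multiplication by $y$ gives $\nu'=0$. Since $y^2C=Cy^2$, Lemma 4.1 forces $q\ne0$. Thus $ay=by=0$ and $xb=a$ in $\bar C$, and
$$xa=y(qx^3+\nu a),\qquad x^3a=qax^3+\nu aa,\qquad x^3b=qbx^3+\nu ba.\tag{5.3}$$

*Step 2: the relation of degree eight.* Let $r\in J_8$ be monic with leading word $aab$. In $\bar C$ write $r=ar_0+br_1+yr_2$, where all words of the $r_i$ begin with $x$. Then
$$r_0=ab+\gamma bx^3+\alpha ba+\beta bbx.$$
The relation $x^2r$ equals $ar_2$ plus words beginning with $b$ or $y$. The smallest leading word of $J_{10}$ is $aabx^2$. So all words of $r_2$ are at least $abx^2$, and $yaab$ does not occur in $ry$.

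The leading words of $J_9$ are $aabx$, $abbb$, $yaab$, and their coefficients in $ry$ are $0,\beta,0$. As $ry\ne0$ in $C$, we get $\beta\ne0$. Hence $rx,ry,yr$ form a basis of $J_9$, and
$$xr=rz+\mu yr\qquad\text{for some }z=\lambda x+cy\text{ and }\mu\in K.$$
Compare the words beginning with $a$, $b$ and $y$. Modulo $y\bar C$ this gives $r_1\equiv r_0z$, $r_2\equiv r_0z^2$ and
$$(qx^3+\nu a)r_0\equiv r_0z^3+\mu(ar_0+br_0z).$$
By (5.3), the coefficients of $aab$, $abx^3$, $abbx$, $bbbb$, $babx$, $baa$ give, in this order,
$$\begin{gathered}
\mu=(1+q)\nu,\qquad\lambda^3=q^3-q\nu\gamma,\qquad\lambda^2c=-q\nu\beta,\qquad c(\lambda c+\mu)=0,\\
\alpha\lambda^2c+\mu\lambda=q\nu\beta,\qquad\lambda^2c(\alpha+\nu\gamma)=q(1+q)\nu\alpha.
\end{gathered}$$
If $\nu\ne0$, these yield successively $\lambda c\ne0$, $\mu\lambda=q\nu\beta$, $\alpha=0$ and $\gamma=0$. If $\nu=0$, then $\lambda\ne0$, and we factor out the ideal $\bar Cx^3$.

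In either case $\beta\lambda\ne0$ and the term with $\gamma$ has disappeared. Modulo words beginning with $y$ or $bbbb$, we have
$$\begin{aligned}
r&\equiv aab+\alpha aba+\beta abbx+\lambda(babx+\alpha bbax+\beta bbbx^2),\\
ry&\equiv\beta abbb+\lambda(babb+\alpha bbab+\beta bbba),\\
rb&\equiv aabb+\alpha abab+\beta abba+\lambda(baba+\alpha bbaa),\\
ra&\equiv aaba+\alpha abaa.
\end{aligned}$$

*Step 3: the contradiction.* Define $\kappa,\theta$ as before. Modulo words beginning with $bb$ or $y$,
$$s:=\beta\,rbb-a\,ry+\lambda\,ry\,a\equiv-\kappa\,ababb-\theta\,abbab+\beta\lambda\,babab+\lambda^2babba.$$
The words $abbab$ and $babab$ are normal, so $\kappa\ne0$. With $c_1,c_2$ as in (5.2),
$$\beta\,sb+\kappa\,ab\,ry-\frac{\alpha\lambda\kappa}{\beta}ry\,ab-\lambda\kappa\,ry\,ba+\frac{\beta^2\lambda}{\kappa}bs=c_1\,abbabb+c_2\,babbab+(\text{larger words}).$$
Both words are normal, so $c_1=c_2=0$, and therefore $\alpha=0$. But then
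$$\kappa\,ra\,bb+as+\theta\,rb\,ab=\beta\lambda\,ababab+(\text{larger words})$$
is a relation with a normal leading word. ∎

## 6. Regular algebras and proofs of the main results

### 6.1. Constructions

An iterated Ore extension of $K$, with variables of positive degree and graded automorphisms and skew derivations, is regular [AST]. Suppose such an algebra is generated by $x,y$, its variables have the degrees $|l|$, $l\in N$, and it satisfies relations with leading words $W$. Comparing Hilbert series shows that it lies in $\mathfrak C(X,W)$.

All algebras below are bigraded. In each case the mirror images of the relations have the mirror images of $W$ as leading words. So the mirror classes are covered too.

**(a) Enveloping algebras.** Consider the filiform sets and the four sets
$$\begin{gathered}
\{x,x^2y,xy,xy^2,y\},\qquad\{x,x^2y,xy,xy^2,xy^3,y\},\\
\{x,x^2y,x^2y^2,xy,xy^2,y\},\qquad\{x,xy,xyxy^2,xy^2,xy^3,y\}.
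\end{gathered}\tag{6.1}$$
By [GI, Sections 7 and 9], each gives a nilpotent Lie algebra with the bracketed atoms as basis and the bracketed obstructions as relations. Its structure constants are integers, so it exists over every field. Its enveloping algebra is an iterated Ore extension.

**(b) The set $N(F_5)$.** A regular algebra in this class is due to Fløystad and Vatne [FV], and an Ore presentation of the following kind to Elle [El]. We record one which works over every field.

Adjoin to $K$ a root $\omega$ of $t^2+t+1$. The rules
$$\begin{gathered}
zv=\omega^2vz,\qquad uz=\omega^2zu,\qquad uv=-vu+z,\\
uy=\omega yu+v,\qquad vy=\omega^2yv,\qquad zy=yz-\omega v^2,\\
xy=yx+u,\qquad xu=-ux,\qquad xv=-vx+\omega^2u^2,\qquad xz=zx
\end{gathered}$$
define an iterated Ore extension in $z,v,u,y,x$, of degrees $5,3,2,1,1$. Indeed, substitution shows that each automorphism and skew derivation respects the earlier rules.

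Expressed in $x,y$, the rules for $xu$, $uz$, $zv$, $vy$ have leading words $x^2y$, $xyxyxy^2$, $xyxy^2xy^2$, $xy^3$. These are the required obstructions. The rules for $xu$, $vy$, $uz$ imply the others, and they read
$$x^2y=yx^2,\qquad xy^3=y^3x,\qquad u^3y+2u^2yu+2uyu^2+yu^3=0,$$
where $u=xy-yx$. So the algebra is defined over $K$. Neither regularity nor the obstructions change under field extension.

**(c) The disconnected set $\{x,x^2y,xy,xyxy^2,xy^2,y\}$.** This is the pair (6.5.5) of [GI]. Let $R$ be generated by $x,u,v$, of degrees $1,2,3$, subject to
$$xv+vx=u^2,\qquad z_1=xu+ux\ \text{ and }\ z_2=uv+vu\ \text{ central}.$$
This Clifford-type algebra is an iterated Ore extension in $z_1,z_2,u,x,v$, and $u^2,v^2$ are central in it.

The assignment $x\mapsto u\mapsto v\mapsto0$ defines a derivation $\partial$ of $R$. Indeed, it kills $xv+vx-u^2$ and sends $z_1,z_2$ to the central elements $3u^2,2v^2$. Adjoin $y$ with $hy-yh=\partial h$ for $h\in R$. The resulting algebra is generated by $x,y$ and has variables of degrees $1,1,2,3,3,5$. Its relations
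$$[x,z_1],\quad[z_1,u],\quad xv+vx-u^2,\quad[u,z_2],\quad[z_2,v],\quad[v,y]$$
have leading words $x^3y$, $x^2yxy$, $x^2y^2$, $xyxyxy^2$, $xyxy^2xy^2$, $xy^3$. These are the required obstructions.

### 6.2. Proofs of Theorems I and III

In Theorem III, necessity follows from Propositions 4.2, 4.3 and 5.1, and sufficiency from (b).

In Theorem I, the first assertion is Proposition 2.2. That proposition and Theorem III give (1)⇒(3). Constructions (a) and (b) give (3)⇒(2), and (2)⇒(1) is clear. ∎

### 6.3. Proof of Theorem II

Every set of atoms of order $d+1\ge3$ arises from one of order $d$ by adjoining an obstruction. Up to mirror image, the sets with $d\le6$ are therefore those in (a), (b), (c), together with
$$\begin{gathered}
\{x,xy,xy^2,xy^2xy^3,xy^3,y\},\qquad\{x,xy,xyxyxy^2,xyxy^2,xy^2,y\},\\
N(F_6)=\{x,xy,xyxy^2,xyxy^2xy^2,xy^2,y\};
\end{gathered}$$
compare the list in [GI, Section 9.2]. These three are exactly the sets with an atom of length greater than $5$. They and their mirror images are excluded by Theorem III, with $k=3,2,2$ respectively. ∎

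### 6.4. Proof of Corollary 1.2

List the atoms by length. Each atom other than a letter is a product of two distinct shorter atoms, so the $i$th has length at most $f_i$. The sum of the lengths equals $f_{d+2}-1$ only if equality holds throughout, as it does for $F_d$.

For $d\ge6$, the atoms of length less than $13$ then form $N(F_6)$ or its mirror image. Theorem III with $k=2$ excludes such a class. For $d\le5$ the bound is attained by (a) and (b). For $d=6$ the largest sum of lengths in (a) and (c) is $1+1+2+3+4+5=16$. ∎

**Remark 6.1.** In dimension seven, Theorem I shows that the last seven pairs in the list of [GI, Section 9.3], namely (7.9.24) through (7.13.30), admit no regular algebra. We do not settle the existence question in general for pairs with $|W|\ge d\ge7$.

## References

[AST] M. Artin, W. Schelter, J. Tate, *Quantum deformations of $GL_n$*, Comm. Pure Appl. Math. 44 (1991), 879–895.

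[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BLRS] J. Berstel, A. Lauve, C. Reutenauer, F. Saliola, *Combinatorics on Words: Christoffel Words and Repetitions in Words*, CRM Monograph Series 27, Amer. Math. Soc., 2008.

[El] S. Elle, *A classification of relation types of Ore extensions of dimension 5*, arXiv:1512.03378.

[FV] G. Fløystad, J. E. Vatne, *Artin–Schelter regular algebras of dimension five*, Banach Center Publ. 93 (2011), 19–39.

[GI] T. Gateva-Ivanova, *Algebras defined by Lyndon words and Artin–Schelter regularity*, arXiv:1905.11281.

[GF] T. Gateva-Ivanova, G. Fløystad, *Monomial algebras defined by Lyndon words*, arXiv:1207.6256.

[GIR] T. Gateva-Ivanova, V. N. Ivanova-Rohling, *Algebras defined by Lyndon words and Artin–Schelter regularity II*, arXiv:2612.33450.

[Lo] M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.

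[ZL] G.-S. Zhou, D.-M. Lu, *Lyndon words for Artin–Schelter regular algebras*, arXiv:1403.0385.
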